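\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ro}{r_{\mathrm{o}}}

\begin{document}

\title{An entangling-probe attack on Shor's algorithm that is invisible in its outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to steal the period found by Shor's algorithm without disturbing the user's results.
The entangling-probe attack of Azuma gives the user a random answer, and one attacked test run exposes it.
We instead entangle the work registers of secretly chosen runs.
For an $n$-bit RSA modulus, the joint distribution of all outputs then stays exponentially close to the honest one, even if the user inserts adaptive tests that do not read the work register.
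An accomplice leaks $n/2+O(\sqrt n)$ of the roughly $2n$ output bits of each run.
When the period has a large odd part, these bits tell him essentially nothing.
Nevertheless, the attacker recovers the exact period in polynomial time, with no quantum Fourier transform and no quantum multiplication.
With slightly longer leaks, $O(n)$ runs suffice.
Finally, we prove three matching limits in a black-box model.
No attack works from noisy leaks whose precision is a fixed fraction below $n/2$ bits, and a hidden attack needs both quantum memory between runs and $\Omega(n)$ runs.
\end{abstract}

\section{\label{sec-intro}Introduction}

Attacks on the initialization and readout of a quantum computer have been studied in several settings.
In Ref.~\cite{Azuma}, Azuma brought the entangling probe from quantum key distribution to Shor's algorithm \cite{Shor}.
His attacker entangles a probe with the exponent register, and an accomplice passes on the output that the user throws away.
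In Ref.~\cite{Tan}, improper initialization is used to corrupt the HHL algorithm, and extra measurements are added to detect it.
In Ref.~\cite{Yadavalli}, a single output bit of the standard factoring circuits is shown to be classically simulable on basis-state inputs.
In Ref.~\cite{Batra}, the leakage resilience of Shamir's secret sharing is shown to depend on the entanglement available to the leaking devices.
In classical cryptography, kleptographic attacks steal a secret while the outputs of the victim look normal \cite{YoungYung}.
We know of no probe attack on Shor's algorithm with this property.

Reference~\cite{Azuma} sets three goals: the attacker obtains the period, the user notices nothing, and the accomplice learns nothing.
Its attack meets the second goal only if the user mistakes a random output for an ordinary failure.
As that paper points out, a test with a known period reveals the attacker.

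In this paper, we give an attack that provably meets all three goals.
We consider the following circumstances.
The user repeats the standard order-finding circuit on one instance and discards the work register after each run.
As in Ref.~\cite{Azuma}, the attacker can replace initialized qubits through a quantum network.
The accomplice sees a short window of digits of each output and forwards it.

Let the modulus have $n$ bits.
Our attacker holds one $n$-qubit register in a uniform superposition and copies it into a few runs with controlled-NOT gates.
This plants a secret linear relation among their eigenphases.
The user's entire record changes by $2^{-\Omega(n)}$ in total variation distance, so he still gets the right answer.
The attacker needs only about one quarter of the digits of each output.
We then show that, in a black-box model, the precision of the leak is asymptotically optimal, the number of runs can be made optimal up to a constant factor, and quantum memory is indispensable.
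The attack has two limitations.
A user who inspects the work register can detect it, and frequent tests delay the theft although they do not reveal it.

We use several earlier ideas.
Parker and Plenio observed that order finding works with a mixed work register \cite{ParkerPlenio}.
Xiao, Qiu, Luo, and Mateus join two windows of one eigenphase, which they obtain by teleporting the used work register to a second computer \cite{Xiao}.
Our attacker, in contrast, never gets a register back.
Seifert recovers the period from several imprecise eigenphases by lattice reduction \cite{Seifert}.
The near-uniformity of a random subset sum is a classical tool \cite{ImpagliazzoNaor}.

Sections~\ref{sec-shor} and \ref{sec-azuma} review order finding and Azuma's attack.
In Sec.~\ref{sec-attack}, we construct and analyze the new attack.
In Sec.~\ref{sec-limits}, we prove the lower bounds.
Section~\ref{sec-discussion} contains a short discussion.

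\section{\label{sec-shor}A brief review of order finding}

This section recalls Shor's algorithm in the language of phase estimation \cite{Kitaev,CEMM}.
We write $e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from a real number $t$ to the nearest integer.
The distance between two distributions is always the total variation distance.

Let $N$ be a large odd integer, $n=\lceil\log_2N\rceil$, and $q=2^L$ with $N^2\le q\le2N^2$.
Let $y$ have order $r$ modulo $N$, and let $\ro$ be the largest odd divisor of $r$.
Put $X=\{0,\dots,N-1\}$ and define
\begin{equation}
U|v\rangle=|yv\bmod N\rangle\qquad(v\in X).
\end{equation}
The set $X_0\subset X$ of integers coprime to $N$ contains $1$ and is a union of cycles of $U$ of length exactly $r$.
We let $\delta$ be an upper bound on $1-|X_0|/N$.
For a product of two primes of equal length, we can take $\delta=O(N^{-1/2})$.

A \emph{genuine run} uses an exponent register A in the state $q^{-1/2}\sum_{a=0}^{q-1}|a\rangle$ and an $n$-qubit work register B.
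The run is \emph{honest} if B starts in $|1\rangle$.
The user applies $|a\rangle|v\rangle\mapsto|a\rangle U^a|v\rangle$, applies the discrete Fourier transform to A, and measures A to obtain the output $c$.
He then discards B, which is equivalent to measuring it and ignoring the result.

For $k\in\Z_r$, the operator
\begin{equation}
\Pi_k=\frac1r\sum_{t=0}^{r-1}e(kt/r)U^t
\label{eq-projector}
\end{equation}
projects onto the eigenspace of $U$ with eigenvalue $e(-k/r)$.
For any state of B, a genuine run amounts to measuring $\{\Pi_k\}$ and then drawing $c$ with probability
\begin{equation}
p(c|k)=\Bigl|\frac1q\sum_{a=0}^{q-1}e\bigl(a(c/q-k/r)\bigr)\Bigr|^2 .
\label{eq-pck}
\end{equation}
In an honest run, $k$ is uniform on $\Z_r$.
Summing the bound $p(c|k)\le(2q\|c/q-k/r\|)^{-2}$ gives, for every $k$ and every $u>0$,
\begin{equation}
\mathrm{Prob}\bigl(\|c/q-k/r\|>u\bigr)\le\frac1{qu}.
\label{eq-tail}
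\end{equation}

\section{\label{sec-azuma}A brief review of Azuma's attack}

In Ref.~\cite{Azuma}, register A is replaced by one half of the state $q^{-1/2}\sum_a|a\rangle|a\rangle$.
The attacker Fourier transforms the other half and measures a value $d$.
The user's output $c$ is uniform, while $c+d\bmod q$ has the honest distribution.
The attacker could equally well measure first and send the product state $q^{-1/2}\sum_ae(ad/q)|a\rangle$.
Thus $d$ is a one-time pad, and entanglement is not essential to this attack.

The countermeasure proposed there is to run a secret test with the function $a\bmod r_0$, where $r_0$ divides $q$.
An honest output is always a multiple of $q/r_0$, whereas an attacked run passes with probability $r_0/q$.

Two observations show what must change.
First, the test with $r_0=1$ passes with a probability equal to the fidelity of A with the uniform superposition.
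A hidden attack must therefore leave A essentially intact.
Second, Eker{\aa} proved that efficient classical post-processing recovers $r$ from one honest output with a probability that tends to one as $r\to\infty$ \cite{Ekera}.
Hence, if the outputs look honest, an accomplice who is to remain ignorant must see less than a whole output.

\section{\label{sec-attack}How to attack Shor's algorithm without changing its outputs}

In this section, we specify what the accomplice and the user can do, describe the attack, and verify the three goals.

\subsection{The accomplice and the user}

An \emph{$\ell$-bit reading at position $j$}, where $0\le j<L$ and $\ell\ge1$, is a number $x\in\mathbb R/\Z$ with
\begin{equation}
\|x-2^jc/q\|\le2^{-\ell}.
\end{equation}
We consider two kinds.
A \emph{truncated} reading consists of the binary digits $j+1,\dots,j+\ell$ of $c/q$.
A \emph{noisy} reading is $2^jc/q$ plus an independent error uniform on $[-2^{-\ell},2^{-\ell}]$.
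The accomplice obtains one reading in each run.
Without an attack, short readings are useless.

\begin{lemma}\label{lem-reading}
In an honest run, the probability that $2^jc/q\bmod1$ lies in a given arc differs by at most $L/\ro$ from its value for a uniform $c$.
Consequently, a reading of either kind is within $L2^\ell/\ro$ of the reading of a uniform $c$.
\end{lemma}

\begin{proof}
Put $Q=q/2^j$ and $c'=c\bmod Q$, so that $2^jc/q\equiv c'/Q\pmod1$.
Averaging Eq.~(\ref{eq-pck}) over $k$ and summing over $c\equiv c'\pmod Q$, we obtain
\begin{equation}
\mathrm{Prob}(c')=\frac1Q\sum_{|m|<Q,\ r\mid2^jm}\Bigl(1-\frac{|m|}Q\Bigr)e(mc'/Q).
\end{equation}
The term $m=0$ is the uniform distribution, and every other $m$ is a multiple of $\ro$.
The sum of $e(mc'/Q)$ over an arc has modulus at most $1/(2\|m/Q\|)$.
Also, $(1-m/Q)/\|m/Q\|\le Q/m$ for $0<m<Q$.
The deviation is therefore at most $\sum_{0<m<Q,\,\ro\mid m}1/m\le(1+\ln q)/\ro\le L/\ro$.
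A truncated reading selects one of $2^\ell$ arcs, and the density of a noisy reading is $2^{\ell-1}$ times the probability of an arc.
This gives the second claim.
\end{proof}

We allow the user a large class of tests.
In an \emph{admissible} run, he prepares any state of A, applies a gate
\begin{equation}
|a\rangle|v\rangle\mapsto|a\rangle|V_a(v)\rangle,
\end{equation}
performs any measurement on A, and discards B.
Here the $V_a$ are permutations such that, for all $a$ and $a'$, the truth of $V_a(v)=V_{a'}(v)$ does not depend on $v\in X_0$.
This condition holds for $V_a(v)=v\oplus f(a)$ and for $V_a(v)=v+f(a)\bmod2^n$ with an arbitrary function $f$.
It also holds for $V_a(v)=f(a)v\bmod N$ whenever $f$ takes values in $X_0$.
In particular, genuine runs and Azuma's tests are admissible.
An \emph{admissible user} chooses each run secretly, at random, and in the light of all earlier outcomes.
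His computing power is unlimited.

\subsection{The attack}

Fix integers $s\ge2$ and $w,g\ge1$, and put
\begin{equation}
\ell=\Bigl\lceil\frac12\Bigl(n+\frac ns+s+\log_2w\Bigr)\Bigr\rceil+5,
\qquad
j_*=\ell-\lceil\log_2(w+1)\rceil-3 .
\label{eq-ell}
\end{equation}
We assume $0\le j_*<L$, which holds for all the choices below when $n$ is large.
A \emph{block} consists of $w$ segments of $g$ runs each, followed by one closing run.
The attacker treats a block as follows.

First, she prepares an $n$-qubit probe C in the state $N^{-1/2}\sum_{v\in X}|v\rangle$.
Hadamard gates and a comparison with $N$ do this with $O(n)$ gates on average.

Second, she picks one run in each segment, secretly, uniformly, and independently.
In each picked run, she replaces B by a copy of C in the computational basis, made with $n$ controlled-NOT gates.
She leaves the other runs of the segment alone.

Third, in the closing run, she replaces B by C itself.
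The $w+1$ registers that she supplies are thus shares of the Greenberger--Horne--Zeilinger state
\begin{equation}
|\Psi\rangle=\frac1{\sqrt N}\sum_{v\in X}|v\rangle^{\otimes(w+1)} .
\label{eq-ghz}
\end{equation}

The accomplice is not told which runs are picked.
He takes an $\ell$-bit reading at position $j_*$ in the closing run and at position $0$ in every other run.
The whole attack consists of $s$ independent blocks, that is, $T=s(wg+1)$ runs.
The attacker does not need to know $y$.

\begin{theorem}\label{thm-attack}
Let $\Delta=s(\sqrt\delta+Ng^{-w/2})$.
The following hold for either kind of reading.
\begin{itemize}
\item[(a)] The complete record of any admissible user is within $\Delta$ of his record in the absence of the attack.
\item[(b)] If the runs are genuine, the list of all readings is within $\Delta+TL2^\ell/\ro$ of a list of readings of independent uniform numbers.
\item[(c)] If the runs are genuine, the attacker computes $r$ in classical time polynomial in $n$, $s$, and $w$, except with probability at most
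\begin{equation}
3\cdot2^{-s}+s\sqrt\delta+s(w+1)4^\ell/q .
\label{eq-failure}
\end{equation}
\end{itemize}
\end{theorem}

Suppose that $\delta=N^{-\Omega(1)}$ and $\ro\ge N^{1/2+\gamma}$ for a fixed $\gamma>0$.
For example, let $N=(2p_1+1)(2p_2+1)$ be a product of distinct safe primes of equal length.
Then $\ro=p_1p_2$ for all but a fraction $1/p_1+1/p_2$ of the bases $y$.
Take $g=2$ and $w=4n$, so that $Ng^{-w/2}\le2^{-n}$.
With $s=\lceil\sqrt n\,\rceil$, we obtain
\begin{equation}
\ell=\frac n2+\sqrt n+O(\log n),\qquad T=O(n^{3/2}).
\end{equation}
The distances in (a) and (b) are $2^{-\Omega(n)}$, and the attacker fails with probability $O(2^{-\sqrt n})$.
With a fixed $s>1/(2\gamma)$, the distances are again $2^{-\Omega(n)}$, and
\begin{equation}
\ell=\Bigl(1+\frac1s\Bigr)\frac n2+O(\log n),\qquad T=O(n).
\end{equation}
The attacker then fails with probability at most $3\cdot2^{-s}+o(1)$.

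In the proof, we replace $|\Psi\rangle$ by the normalized state $|\Psi_0\rangle$ in which $v$ ranges over $X_0$.
The trace distance between the two states is at most $\sqrt\delta$, which accounts for the terms $s\sqrt\delta$.

\subsection{Why the user and the accomplice see nothing}

We first prove (a) for one block.
Fix the user's random choices and the history before the block.
An admissible run defines a positive operator-valued measure (POVM) $\{M_o\}$ on B, where $o$ is the outcome.
If A starts in $\sum_a\alpha_a|a\rangle$ and B starts in $|v\rangle$, the state of A after the gate is
\begin{equation}
\sum_{a,a':\,V_a(v)=V_{a'}(v)}\alpha_a\overline{\alpha_{a'}}\,|a\rangle\langle a'| .
\end{equation}
This is the same for all $v\in X_0$.
Hence $\langle v|M_o|v\rangle$ equals the honest probability $p(o)$ for every $v\in X_0$.
By positivity, $|\langle v'|M_o|v\rangle|\le p(o)$ for $v,v'\in X_0$, so outcomes with $p(o)=0$ can be ignored.

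Let $M_{o_i}$ and $p(o_i)$ refer to the $i$th run, given the earlier outcomes, and define
\begin{equation}
\mu_i(v,v')=\frac{\langle v'|M_{o_i}|v\rangle}{p(o_i)},
\qquad
Y_h(v,v')=\frac1g\sum_{i\in\text{segment }h}\mu_i(v,v').
\end{equation}
We average over the attacker's picks.
The ratio of the attacked probability of a sequence of outcomes to its honest probability is then
\begin{equation}
R=\frac1{|X_0|}\sum_{v,v'\in X_0}\mu_{wg+1}(v,v')\prod_{h=1}^wY_h(v,v').
\end{equation}
The terms with $v=v'$ contribute exactly $1$.

Now let $v\ne v'$, and take expectations in the honest process.
We have $|\mu_i|\le1$ and
\begin{equation}
\E[\mu_i\mid o_1,\dots,o_{i-1}]=\sum_o\langle v'|M_o|v\rangle=\langle v'|v\rangle=0 .
\end{equation}
The $\mu_i$ are therefore martingale differences.
Given all earlier segments, the mean of $|Y_h|^2$ is at most $1/g$, so the mean of $|Y_h|$ is at most $g^{-1/2}$.
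Successive conditioning gives $\E\prod_h|Y_h|\le g^{-w/2}$.
Summing over $v\ne v'$, we obtain
\begin{equation}
\E|R-1|\le Ng^{-w/2}.
\end{equation}
This holds for every history, so the errors of the $s$ blocks add up to at most $\Delta$.
This proves (a).

The readings are obtained from the user's record by a rule that does not involve the picks.
By (a), they are within $\Delta$ of independent honest readings.
Lemma~\ref{lem-reading} now gives (b).
In other words, the accomplice could have generated his data by himself.

\subsection{How the attacker obtains the period}

Let $k_1,\dots,k_{w+1}$ be the results of the measurements $\{\Pi_k\}$ in the tampered runs of a block.
Because all cycles in $X_0$ have length $r$,
\begin{equation}
\E\,e\Bigl(-\sum_i\frac{t_ik_i}r\Bigr)
=\langle\Psi_0|\bigotimes_iU^{t_i}|\Psi_0\rangle
=\begin{cases}1&t_1\equiv\dots\equiv t_{w+1}\pmod r,\\0&\text{otherwise.}\end{cases}
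\end{equation}
This is the Fourier transform of the uniform distribution on the solutions of
\begin{equation}
k_1+\dots+k_{w+1}\equiv0\pmod r .
\label{eq-relation}
\end{equation}
Thus $K=k_{w+1}$ is uniform on $\Z_r$.
The picked runs reveal the leading digits of $K/r$, and the closing run reveals the next ones.

To make this precise, suppose that $\|c/q-k/r\|\le4^{-\ell}$ in every tampered run.
By Eq.~(\ref{eq-tail}), this fails with probability at most $s(w+1)4^\ell/q$ over the whole attack.
The attacker rounds the readings to multiples of $2^{-\ell}$.
Each rounded reading $x_i$ is within $2^{1-\ell}$ of $2^jk_i/r$, where $j$ is its position.
With $\xi=-(x_1+\dots+x_w)$, Eq.~(\ref{eq-relation}) gives
\begin{equation}
\|\xi-K/r\|\le w2^{1-\ell},
\qquad
\|x_{w+1}-2^{j_*}K/r\|\le2^{1-\ell}.
\end{equation}
The solutions $\theta$ of $2^{j_*}\theta\equiv x_{w+1}\pmod1$ are spaced $2^{-j_*}$ apart.
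One of them satisfies
\begin{equation}
\|\theta-K/r\|\le2^{1-\ell-j_*}\le\eta,\qquad\eta=32w\,4^{-\ell}.
\end{equation}
Its distance from $\xi$ is at most $(w+1)2^{1-\ell}<2^{-j_*-1}$.
It is therefore the solution nearest to $\xi$, and the attacker can compute it.

The $s$ blocks give $s$ such numbers.
She combines them by Seifert's method \cite{Seifert}, for which we prove the bound that we need.

\begin{lemma}\label{lem-lattice}
Let $r\le N$ and $s\ge2$, and let $K_1,\dots,K_s$ be independent and uniform on $\Z_r$.
Let $\eta>0$ be rational with $24\cdot2^sN^{1+1/s}\eta\le1$.
Outside an event of probability at most $3\cdot2^{-s}$, a polynomial-time algorithm finds $r$ from any rationals $\theta_i$ with $\|\theta_i-K_i/r\|\le\eta$.
\end{lemma}

\begin{proof}
Choose integer representatives with $|\theta_i-K_i/r|\le\eta$.
Consider the lattice of vectors
\begin{equation}
(b\eta,\ b\theta_1-m_1,\ \dots,\ b\theta_s-m_s),\qquad b,m_1,\dots,m_s\in\Z .
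\end{equation}
The vector $\mathbf t$ with $b=r$ and $m_i=K_i$ has length at most $r\eta\sqrt{s+1}$.
The LLL algorithm finds, in polynomial time, a basis whose first vector $\mathbf u$ is at most $2^{s/2}$ times as long as any nonzero lattice vector \cite{LLL}.
So $\mathbf u$ has length at most $\Lambda=2^sr\eta$, and our assumption gives $6\Lambda\le N^{-1/s}/4$.
The coefficients of $\mathbf u$ satisfy $|b|\le2^sr$ and $|bK_i/r-m_i|\le2\Lambda$.

The probability that $\gcd(r,K_1,\dots,K_s)>1$ is at most $\sum_{p\text{ prime}}p^{-s}\le2^{1-s}$.
Suppose that this gcd is $1$ and that $bK_i/r=m_i$ for all $i$.
Then $r$ divides $b$ and $\mathbf u=(b/r)\mathbf t$.
A basis vector is primitive, so the algorithm can output $|b|=r$.

In the remaining case, there is an integer $0<b\le2^sr$ for which all the numbers $\|bK_i/r\|$ are at most $2\Lambda$ and one of them is nonzero.
For a fixed $b$, each $bK_i/r\bmod1$ is uniform on the multiples of $1/d$, where $d=r/\gcd(b,r)$.
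The event requires $1/d\le2\Lambda$, and so it has probability at most $(4\Lambda+1/d)^s\le(6\Lambda)^s$.
The union over $b$ has probability at most $2^sr(6\Lambda)^s\le2^{-s}$.
\end{proof}

Equation~(\ref{eq-ell}) gives $4^\ell\ge1024\,w\,2^sN^{1+1/s}$, so our $\eta$ satisfies the assumption of Lemma~\ref{lem-lattice}.
Adding the three error probabilities, we obtain Eq.~(\ref{eq-failure}).
This completes the proof of Theorem~\ref{thm-attack}.

\subsection{What the user can do}

We end this section with the user's countermeasures.
Azuma's test passes with certainty for every state of B.
Indeed, if $V_a$ depends only on $a\bmod r_0$, the state after the gate is invariant under $a\mapsto a+r_0\bmod q$, so $c$ is a multiple of $q/r_0$.

A test can nevertheless spoil a block by falling on a tampered run.
Suppose that each run is independently a test with probability $\tau$, and that the accomplice reports afterwards which runs were tests.
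The proof of (c) uses only the tampered runs, so a block is usable with probability $(1-\tau)^{w+1}$.
The attacker needs $s(1-\tau)^{-w-1}$ blocks on average.
Part (a) holds for any fixed number of blocks, with that number in place of $s$.
Three choices are worth recording.
\begin{itemize}
\item With $g=2$ and $w=4n$, the number of runs remains polynomial for $\tau=O((\log n)/n)$.
\item With $w=\lceil\sqrt n\,\rceil$ and $g=2^{5w}$, the attack succeeds and stays hidden for every fixed $\tau<1$.
It uses $2^{O(\sqrt n)}$ runs, which is of interest only in the black-box setting.
\item With $w=g=1$, it succeeds in $O(s)$ runs on average for every fixed $\tau<1$, and it still never fails Azuma's test.
However, the short relation $k_1+k_2\equiv0$ can be spotted by the user and exploited by the accomplice.
\end{itemize}

To detect the attack, the user can look at B.
For instance, he can omit the gate and check that B holds $|1\rangle$.
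Multiplication modulo a smaller test modulus can also act as such a check, and it is not admissible in general.
Some restriction on the tests is unavoidable, because a check of both registers is a projection onto the correct initial state.

\section{\label{sec-limits}Analytical evaluations of the resources that an attack needs}

In this section, we ask whether a cheaper attack exists.
An unbounded attacker who knows $N$ and $y$ can compute $r$ alone.
We therefore treat $U$ as a black box, as is usual in lower bounds for order finding \cite{Cleve}.

Fix $0<\gamma<1/2$ and put $\delta=N^{-\gamma/2}$.
Let $\mathcal R$ be the set of primes in $[(1-\delta)N,N]$.
By Huxley's theorem, $[N-H,N]$ contains $(1+o(1))H/\ln N$ primes whenever $N^{7/12+\epsilon}\le H\le N$ \cite{Huxley}.
Hence $|\mathcal R|=\Theta(\delta N/n)$.
We draw $r$ uniformly from $\mathcal R$.
Register B has the basis $X$, and $U$ is a uniformly random permutation of $X$ with one cycle $X_0$ of length $r$ and $N-r$ fixed points.
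All runs are genuine.

The attacker has unlimited computing power and chooses the position of each reading adaptively.
She has access to $U$ only through the $T$ runs, where $T$ is polynomial in $n$.
We call a quantity \emph{negligible} if it is $N^{-\Omega(1)}$.
The point $1$ lies in $X_0$ except with probability $\delta$, and then Theorem~\ref{thm-attack} applies with the same proof.
Thus our attack succeeds in this model.

\subsection{The precision of the readings}

\begin{theorem}\label{thm-length}
Suppose that the readings are noisy and $\ell\le(1/2-\gamma)n$.
Then the attacker finds $r$ with negligible probability.
This holds even if she supplies both A and B, keeps arbitrary quantum memory, and is told the result of measuring B after each run.
\end{theorem}

\begin{proof}
We reduce the attack to a classical query algorithm.
Put $M=\lceil N^{(1-\gamma)/2}\rceil$.

First, we smooth the reading.
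Let $t$ have the density $F(t)=M^{-1}|\sum_{b=0}^{M-1}e(bt)|^2$ on $\mathbb R/\Z$.
Since $F(t)\le1/(4M\|t\|^2)$, we have $\mathrm{Prob}(\|t\|>u)\le1/(2Mu)$.
For every $c$, adding $t$ to a noisy reading changes its distribution by at most
\begin{equation}
2^{\ell-1}u+\frac1{2Mu}=\sqrt{2^\ell/M}\qquad\text{for }u=(2^\ell M)^{-1/2}.
\end{equation}
The attacker can add the uniform error herself.
At the above cost per run, we may therefore give her $2^jc/q+t$ instead of the reading.

Second, we simulate this new leak.
Let $S|a\rangle=|a+2^j\bmod q\rangle$.
The Fourier basis state of A that yields $c$ is an eigenvector of $S$ with eigenvalue $e(2^jc/q)$.
After the controlled $U^a$, prepare an ancilla in $M^{-1/2}\sum_{b=0}^{M-1}|b\rangle$ and apply $S^b$ to A, controlled by the ancilla.
Measuring the ancilla with the POVM $|x\rangle\langle x|\,dx$, where $|x\rangle=\sum_be(bx)|b\rangle$, yields exactly $2^jc/q+t$.

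We only help the attacker if we hand her the ancilla unmeasured, together with the results $\alpha$ and $z$ of measuring A and B in the computational basis.
The Kraus operator from her input to the ancilla is
\begin{equation}
G_{\alpha,z}=\frac1{\sqrt M}\sum_{b=0}^{M-1}|b\rangle\,\langle a_b|_{\mathrm A}\langle U^{-a_b}z|_{\mathrm B},
\qquad a_b=\alpha-2^jb\bmod q .
\end{equation}
The operator $G_{\alpha,z}^\dagger G_{\alpha,z}$ is diagonal.
A classical simulator that knows her state can thus sample $(a,v)$ from the diagonal of that state, draw a uniform $b'$, and set $\alpha=a+2^jb'\bmod q$ and $z=U^av$.
The $M$ further values $U^{a-a_b}v$ determine $G_{\alpha,z}$, and hence her new state.
Each run is therefore simulated by choosing one label $v$ and asking for $M+1$ values $U^mv$ with $|m|<q$.

Third, we bound the success of the simulator by a collision argument in the manner of Shoup \cite{Shoup}.
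Consider an ideal game in which every label seen so far has a formal address $(h,m)$ with $m\in\Z$.
If an unseen label is chosen in run $h$, it receives the address $(h,0)$.
Powers of $U$ act by addition on the second coordinate, and each new address receives a uniformly random unseen label.
This game does not depend on $r$.
It creates at most $T(M+2)$ addresses, all with $|m|<Tq$.

The real $U$ is a uniformly random labeling of a set made of the cycle $\Z_r$ and $N-r$ fixed points.
Draw independent uniform points $u_h$ of this set and send $(h,m)$ to $u_h+m$.
If we reveal the labeling only as it is needed, the two games agree until some $u_h$ is a fixed point or two addresses have the same image.
We bound the probability of this in the ideal game.
Fixed points contribute at most $T\delta$.
Two addresses with different $h$ collide on the cycle with probability at most $1/N$.
Two with the same $h$ collide only if $r$ divides a nonzero integer of modulus less than $2Tq\le4TN^2$.
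For large $N$, such an integer has at most two prime factors in $\mathcal R$.

Altogether, the success probability is at most
\begin{equation}
T\sqrt{2^\ell/M}+T\delta+\frac{T^2(M+2)^2+1}{|\mathcal R|}
=O\bigl(TN^{-\gamma/4}+T^2nN^{-\gamma/2}\bigr).
\end{equation}
\end{proof}

\subsection{Quantum memory}

From here on, we consider attacks that supply only B.
This loses nothing for hidden attacks.
Suppose that a test with $r_0=1$, inserted at any given run, would fail with probability at most $\epsilon$.
The state before that run is then within $\sqrt\epsilon$ of one in which A is correct.
Replacing A by a fresh uniform superposition in every run, starting from the last, changes all probabilities by at most $2T\sqrt\epsilon$.

\begin{theorem}\label{thm-memory}
Let the readings be of either kind, with $\ell\le(1-\gamma)n$.
Suppose that the attacker may entangle B with a probe and measure the probe after receiving the reading, but carries only classical information from one run to the next.
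Then she finds $r$ with negligible probability.
\end{theorem}

Separations between learners with and without quantum memory are known for other tasks \cite{CCHL}.
Here we need an estimate for random permutations.
We write $\|\cdot\|_F$ for the Frobenius norm, $(N)_p=N(N-1)\cdots(N-p+1)$, and $J$ for the projector onto the uniform superposition over $X$.

\begin{lemma}\label{lem-perm}
Let $Z$ be a Hermitian $N\times N$ matrix whose rows sum to zero, let $\phi$ be a unit vector, and let $\pi$ be a uniformly random permutation matrix.
For large $N$,
\begin{equation}
\E\,|\langle\phi|\pi^{-1}Z\pi|\phi\rangle|\le\frac1N\sum_v|Z_{vv}|+\frac2N\|Z\|_F .
\end{equation}
\end{lemma}

\begin{proof}
We may replace $\phi$ by $(I-J)\phi$.
The matrix $\Phi_{vv'}=\overline{\phi_v}\phi_{v'}$ then has zero row sums, and its trace and Frobenius norm are at most $1$.
The diagonal entries of $Z$ contribute at most the first term.
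The rest is the real number $D=\sum_{v\ne v'}\Phi_{vv'}Z_{\pi(v)\pi(v')}$.

For a Hermitian $Y$ with zero row sums, let $\Sigma_\sigma(Y)$ be the sum of $Y_{v_1v_2}Y_{v_3v_4}$ over the quadruples with $v_1\ne v_2$, $v_3\ne v_4$, and a given pattern $\sigma$ of equalities.
If $p(\sigma)$ is the number of distinct indices, then
\begin{equation}
\E D^2=\sum_\sigma\frac{\Sigma_\sigma(\Phi)\Sigma_\sigma(Z)}{(N)_{p(\sigma)}} .
\end{equation}
The two patterns with $p=2$ satisfy $|\Sigma_\sigma(Y)|\le\|Y\|_F^2$.
So do the four patterns with $p=3$, because the row and column sums vanish.
For example, $v_3=v_1$ gives $\sum_vY_{vv}^2-\sum_{v\ne v'}Y_{vv'}^2$.
All seven sums add up to $(\Tr Y)^2$, so the one with $p=4$ has modulus at most $(\Tr Y)^2+6\|Y\|_F^2$.
Since $(\Tr Z)^2\le N\|Z\|_F^2$, we obtain
\begin{equation}
\E D^2\le\Bigl[\frac2{(N)_2}+\frac4{(N)_3}+\frac{7(N+6)}{(N)_4}\Bigr]\|Z\|_F^2\le\frac4{N^2}\|Z\|_F^2 .
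\end{equation}
The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-memory}]
Consider one run in which the attacker's strategy does not depend on $U$.
Let $f_k(x)$ be the density of the reading given $k$, with respect to the uniform probability measure $dx$ on the possible readings.
Then $f_k\le2^\ell$, and $f_0$ does not depend on $r$.
The honest density is $\bar f=r^{-1}\sum_kf_k$.
The POVM of the reading is
\begin{equation}
\sum_kf_k(x)\Pi_k=f_0(x)J+\bar f(x)(I-J)+Z(x),
\label{eq-split}
\end{equation}
which defines $Z(x)$.

The rows of $Z(x)$ sum to zero.
Each of its eigenvalues is $0$ or of the form $f_k-\bar f$, so $\int\|Z\|_F^2\,dx\le2^{\ell+1}N$.
By Eq.~(\ref{eq-projector}), its diagonal entries are $-(f_0-\bar f)/N$ on the cycle and $(f_0-\bar f)(1-1/N)$ on the fixed points.
Hence $\int\sum_v|Z_{vv}|\,dx\le2(1+\delta N)$.

Let $o$ be the result of measuring the probe.
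The strategy is described by positive operators $\rho_{x,o}$ on B with $\sum_o\Tr\rho_{x,o}=1$ for each $x$.
The density of $(x,o)$ is the trace of $\rho_{x,o}$ against the operator in Eq.~(\ref{eq-split}).
Applying Lemma~\ref{lem-perm} to the eigenvectors of $\rho_{x,o}$, we obtain
\begin{equation}
\E_U\int\sum_o\bigl|\Tr[Z(x)\rho_{x,o}]\bigr|\,dx\le2\delta+\frac2N+2\sqrt{2^{\ell+1}/N}.
\end{equation}
We can therefore drop $Z$ at negligible cost.
By Lemma~\ref{lem-reading}, we can also replace $\bar f$ by the density for a uniform $c$, at cost $L2^\ell/r$.
What remains is a POVM that depends on neither $r$ nor $U$.

We make this replacement in the first run, then in the second, and so on.
At each step, the earlier history is independent of $U$, so the estimate applies.
After $T$ steps, the attacker's view is independent of $r$, and she succeeds with probability at most $1/|\mathcal R|$.
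\end{proof}

\subsection{The number of runs}

Let the user raise an alarm if his outputs satisfy
\begin{equation}
\Bigl\|\sum_{i=1}^T\varepsilon_ic_i/q\Bigr\|\le\frac TN
\quad\text{for some nonzero }\varepsilon\in\{-1,0,1\}^T .
\label{eq-alarm}
\end{equation}
This check needs no test runs, although it may take exponential time.

\begin{theorem}\label{thm-runs}
Let the readings be of either kind, with $\ell\le(1-\gamma)n$, and let $T\le(1-\gamma)\log_3N$.
Honest runs raise the alarm with negligible probability.
For any attacker who supplies B, with arbitrary quantum memory, the probability of finding $r$ without raising the alarm is negligible.
\end{theorem}

\begin{proof}
Honest outputs are independent.
By Lemma~\ref{lem-reading}, each $\varepsilon$ satisfies Eq.~(\ref{eq-alarm}) with probability at most $2T/N+1/q+L/r$.
There are fewer than $3^T\le N^{1-\gamma}$ choices, which proves the first claim.

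Call $\mathbf k=(k_1,\dots,k_T)$ \emph{free} if $\sum_i\varepsilon_ik_i\not\equiv0\pmod r$ for every nonzero $\varepsilon\in\{-1,0,1\}^T$.
The number $\nu$ of free tuples is at least $r^T(1-3^T/r)$.
By Eq.~(\ref{eq-tail}) with $u=1/N$, the probability that $\mathbf k$ is not free and there is no alarm is at most $T/N$.
It remains to bound the probability that $\mathbf k$ is free and the attacker finds $r$.

Fix $r$ and define
\begin{equation}
W(\mathbf k)=\E_U\,\Pi_{k_1}\otimes\dots\otimes\Pi_{k_T}.
\end{equation}
We claim that $W(\mathbf k)$ is the same for all free $\mathbf k$.
Freeness implies that every $k_i$ is nonzero.
For $k\ne0$, the entry $\langle v|\Pi_k|v'\rangle$ equals $e(k(t-t')/r)/r$ if $v$ and $v'$ occupy the places $t$ and $t'$ on the cycle, and it vanishes if either is a fixed point.
Consider the entry of $W(\mathbf k)$ with row $(v_i)$ and column $(v_i')$, and suppose that these contain $p$ distinct labels.
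The entry equals
\begin{equation}
\frac1{r^T(N)_p}\sum_{\substack{t_1,\dots,t_p\in\Z_r\\\text{distinct}}}e\Bigl(\sum_{h=1}^p\frac{\kappa_ht_h}r\Bigr).
\end{equation}
Here $\kappa_h$ is the sum of the $k_i$ for which $v_i$ is the $h$th label, minus the sum of the $k_i$ for which $v_i'$ is the $h$th label.
By inclusion and exclusion over the coincidences among the $t_h$, the entry depends on $\mathbf k$ only through which subset sums of the $\kappa_h$ vanish modulo $r$.
Each such sum is a combination of the $k_i$ with coefficients in $\{-1,0,1\}$.
For free $\mathbf k$, it vanishes exactly when all these coefficients vanish.
This proves the claim.
The operators $W(\mathbf k)$ are positive and sum to $I$, so
\begin{equation}
W(\mathbf k)\le I/\nu\qquad\text{for free }\mathbf k .
\label{eq-W}
\end{equation}

Now feed the attacker a fixed list $\mathbf x$ of readings and keep the registers that she supplies.
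Let $\rho(\mathbf j,r|\mathbf x)$ be their unnormalized state when she chooses the positions $\mathbf j$ and answers $r$.
It does not depend on $U$.
Her later operations commute with measurements of registers that she has already sent.
Thus the real density of $\mathbf k$, $\mathbf j$, $\mathbf x$, and the answer $r$, averaged over $U$, is
\begin{equation}
\Tr[\rho(\mathbf j,r|\mathbf x)W(\mathbf k)]\prod_if^{(j_i)}_{k_i}(x_i),
\end{equation}
where the superscript indicates the position of the reading.
By Eq.~(\ref{eq-W}), its sum over free $\mathbf k$ is at most
\begin{equation}
\frac{r^T}\nu\,\Tr\rho(\mathbf j,r|\mathbf x)\prod_i\bar f^{(j_i)}(x_i).
\end{equation}
Apart from the factor $r^T/\nu\le2$, this describes a process in which her registers are thrown away and she receives fresh honest readings.
By Lemma~\ref{lem-reading}, she finds $r$ in that process with probability at most $1/|\mathcal R|+2TL2^\ell/N$, which is negligible.
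\end{proof}

\section{\label{sec-discussion}Discussion}

We have shown that an entangling probe can steal the period while leaving the outputs of Shor's algorithm essentially unchanged.
Table~\ref{table-comparison} compares our attack with that of Ref.~\cite{Azuma}.
The assumptions are not identical.
Our accomplice leaks part of every output instead of the whole of a failed one, and the instance must be run many times.
Section~\ref{sec-azuma} explains why the leak must be partial, and Theorem~\ref{thm-runs} shows that a hidden black-box attack needs at least $(\log_32-o(1))n$ runs.
We also rely on the usual circuit, which multiplies B in place.
We make no claim of theft for a circuit that writes $y^a\bmod N$ into B by exclusive OR.

\begin{table}
\caption{The two attacks. The right column refers to Theorem~\ref{thm-attack} with $g=2$ and $w=4n$.}
\label{table-comparison}
\begin{center}
\small
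\begin{tabular}{|l|l|l|}
\hline
 & Ref.~\cite{Azuma} & This paper\\
\hline
User's outputs & uniformly random & honest up to $2^{-\Omega(n)}$\\
Probability of passing Azuma's test & $r_0/q$ & $1$\\
Size of the probe & about $2n$ qubits & $n$ qubits\\
Operations on the prepared probe & Fourier measurement & controlled-NOT gates\\
Leaked bits per run & about $2n$ & down to $n/2+O(\sqrt n)$\\
Number of runs & $O(1)$ per sample & $O(n)$ to $O(n^{3/2})$\\
\hline
\end{tabular}
\end{center}
\end{table}

Theorems~\ref{thm-attack} and \ref{thm-length} locate a sharp threshold at $n/2$ bits for noisy readings in the black-box model.
Below it, no initialization of the registers helps the attacker.
Between $n/2$ and $n$ bits, the readings are harmless against an attacker on B who has no quantum memory, but they reveal the period to one who entangles different runs.
A security analysis that treats one run at a time would therefore overestimate the tolerable leak by a factor of two.

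Two questions remain.
We proved Theorem~\ref{thm-length} for noisy readings only, and we have not extended it to truncated ones.
We also do not know whether polynomially many runs can achieve all three goals when a constant fraction of the runs are secret tests.

For the user, the lesson is that correct answers and passed tests on the output do not show that a computation was private.
He should verify or reset the work register, even though the algorithm never uses its final value.

\begin{thebibliography}{99}

\bibitem{Azuma}
H.~Azuma, ``An entangling-probe attack on Shor's algorithm for factorization,'' arXiv:1705.00271 (2017).

\bibitem{Shor}
P.~W.~Shor, ``Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer,'' SIAM J. Comput. \textbf{26}, 1484 (1997).

\bibitem{Tan}
Y.~Tan, H.~Kukina, and J.~Szefer, ``Securing HHL quantum algorithm against quantum computer attacks,'' arXiv:2410.08010 (2024).

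\bibitem{Yadavalli}
S.~A.~Yadavalli, J.~Rajakumar, A.~Schuckert, and M.~J.~Gullans, ``Protecting quantum computers against untrusted users,'' arXiv:2610.06812 (2026).

\bibitem{Batra}
R.~Batra, F.~Kitagawa, R.~Nishimaki, and T.~Yamakawa, ``Quantum leakage resilience of Shamir secret sharing,'' arXiv:2609.37276 (2026).

\bibitem{YoungYung}
A.~Young and M.~Yung, ``Kleptography: using cryptography against cryptography,'' in \emph{EUROCRYPT '97}, p.~62.

\bibitem{ParkerPlenio}
S.~Parker and M.~B.~Plenio, ``Efficient factorization with a single pure qubit and $\log N$ mixed qubits,'' Phys. Rev. Lett. \textbf{85}, 3049 (2000).

\bibitem{Xiao}
L.~Xiao, D.~Qiu, L.~Luo, and P.~Mateus, ``Distributed Shor's algorithm,'' arXiv:2207.05976 (2022).

\bibitem{Seifert}
J.-P.~Seifert, ``Using fewer qubits in Shor's factorization algorithm via simultaneous Diophantine approximation,'' in \emph{CT-RSA 2001}, p.~319.

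\bibitem{ImpagliazzoNaor}
R.~Impagliazzo and M.~Naor, ``Efficient cryptographic schemes provably as secure as subset sum,'' J. Cryptology \textbf{9}, 199 (1996).

\bibitem{Kitaev}
A.~Yu.~Kitaev, ``Quantum measurements and the Abelian stabilizer problem,'' arXiv:quant-ph/9511026 (1995).

\bibitem{CEMM}
R.~Cleve, A.~Ekert, C.~Macchiavello, and M.~Mosca, ``Quantum algorithms revisited,'' Proc. R. Soc. Lond. A \textbf{454}, 339 (1998).

\bibitem{Ekera}
M.~Eker{\aa}, ``On the success probability of quantum order finding,'' arXiv:2201.07791 (2022).

\bibitem{LLL}
A.~K.~Lenstra, H.~W.~Lenstra, Jr., and L.~Lov\'asz, ``Factoring polynomials with rational coefficients,'' Math. Ann. \textbf{261}, 515 (1982).

\bibitem{Cleve}
R.~Cleve, ``The query complexity of order-finding,'' Inf. Comput. \textbf{192}, 162 (2004).

\bibitem{Huxley}
M.~N.~Huxley, ``On the difference between consecutive primes,'' Invent. Math. \textbf{15}, 164 (1972).

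\bibitem{Shoup}
V.~Shoup, ``Lower bounds for discrete logarithms and related problems,'' in \emph{EUROCRYPT '97}, p.~256.

\bibitem{CCHL}
S.~Chen, J.~Cotler, H.-Y.~Huang, and J.~Li, ``Exponential separations between learning with and without quantum memory,'' in \emph{FOCS 2021}, p.~574.

\end{thebibliography}

\end{document}
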